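\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\Int}{{\textstyle\int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Higher integrals and bijectivity of the antipode]{Higher integrals and the bijectivity of the antipode of a dual quasi-Hopf algebra}
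\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beattie, Iovanov and Raianu proved that a dual quasi-Hopf algebra $H$ over a field $K$ has bijective antipode if it has a nonzero integral, that is, a nonzero comodule map $H\to K$. We prove that the antipode is bijective as soon as the comodule extension space $\Ext^d(H,K)$ is nonzero and of dimension less than the continuum for a single $d\ge 0$. For every $d\geq1$, nonvanishing alone is not enough. The theorem holds for left rigid locally finite abelian monoidal categories, where its case $d=0$ gives the one-sided rigidity theorem of Shibata and Shimizu. We also prove that the antipode is bijective whenever the socle layers of the injective hull of the trivial comodule are finite-dimensional.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an arbitrary field and $V^\vee$ is the linear dual of a vector space $V$. Let $H$ be a dual quasi-Hopf (or coquasi-Hopf) algebra, as defined in \cite{BIR}, with antipode $S$. Comodules are right comodules. We write $E$ for the injective hull of the trivial comodule $K$, and $\soc_1E\subseteq\soc_2E\subseteq\cdots$ for its socle series.

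\subsection*{Known results}
The antipode of a Hopf algebra need not be bijective \cite{T71}. Radford \cite{R} proved that it is bijective if there is a nonzero integral. Bulacu and Caenepeel \cite{BC} showed that a dual quasi-Hopf algebra has a nonzero integral if and only if it is co-Frobenius, and that in this case the spaces of left and of right integrals are one-dimensional and $S$ is injective. Beattie, Iovanov and Raianu \cite{BIR} proved that $S$ is then bijective.

The strongest extension of this result known to us is due to Shibata and Shimizu \cite[Theorem 5.2]{SS}. They consider a locally finite abelian monoidal category with biexact tensor product and simple unit. If it has a nonzero injective or projective object, then it has left duals if and only if it has right duals. For comodules over $H$, their hypothesis is again the co-Frobenius condition, and it forces $\dim E<\infty$. Bijectivity for dual quasi-Hopf algebras is also studied in \cite[\S3]{Q}, under the assumption that $S$ preserves the coradical. We make no such assumption.

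For ordinary Hopf algebras there are also criteria in terms of the algebra structure. L\"u, Oh, Wang and Yu \cite{LOWY} obtained one from the homological integrals of \cite{LWZ}, which are Ext spaces of \emph{modules}. They require a resolution of $K$ by finitely generated projectives, one-dimensional integrals on both sides, and a condition on one-sided units. Sciandra \cite{Sc} recently proved bijectivity for Hopf algebras of finite left or right uniform dimension, which settles Skryabin's conjecture on noetherian Hopf algebras. These criteria use associativity, and they are complementary to ours.

\subsection*{New results}
For $d\ge0$, define the space of \emph{integrals of degree $d$} by
\[
\Int^d(H)=\Ext^d(H,K),
\]
computed in the category of all $H$-comodules. Thus $\Int^0(H)$ is the usual space of right integrals. The convolution algebra $H^\vee$ acts on $\Int^d(H)$ through its identification with the comodule endomorphisms of $H$.

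\begin{mainthm}\label{A}
Let $H$ be a dual quasi-Hopf algebra. Suppose that for some $d\ge0$ one of the following holds:
\begin{enumerate}
\item[(a)] $0<\dim_K\Int^d(H)<2^{\aleph_0}$;
\item[(b)] $\Int^d(H)$ has a simple $H^\vee$-submodule, as is the case if it has a nonzero finite-dimensional submodule.
\end{enumerate}
Then the antipode of $H$ is bijective.
\end{mainthm}

The theorem of \cite{BIR} is the case $d=0$. Nothing is assumed about the other degrees, about integrals on the other side, or about finiteness of resolutions. We prove Theorem~\ref{A} for the monoidal categories of Shibata and Shimizu, without their assumption on injective or projective objects (Theorem~\ref{catA}). Their result quoted above follows from the case $d=0$ (Remark~\ref{degree0}).

The second theorem weakens the condition $\dim E<\infty$ and needs no integrals.

\begin{mainthm}\label{B}
Let $H$ be a dual quasi-Hopf algebra. Its antipode is bijective if and only if every composition factor of $E$ is the left dual of a finite-dimensional comodule. This holds whenever
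\begin{itemize}
\item[$(\ast)$] for each $n$, only finitely many isomorphism classes of simple comodules occur as composition factors of subcomodules of $E$ of dimension at most $n$.
\end{itemize}
In particular, the antipode is bijective in each of the following cases:
\begin{enumerate}
\item[(a)] every $\soc_nE$ is finite-dimensional, for example $E$ is artinian;
\item[(b)] for each simple comodule $V$, there are only finitely many isomorphism classes of simple comodules $L$ of each dimension with $\Ext^1(L,V)\ne0$.
\end{enumerate}
\end{mainthm}

In degree $0$, nonvanishing of the integrals is enough for bijectivity. This fails in every other degree, so the upper bound in Theorem~\ref{A}(a) cannot be dropped.

\begin{mainthm}\label{Cthm}
For every field $K$ and every $d\ge1$, there is a Hopf algebra $H$ with $\Int^d(H)\neq0$ whose antipode is not bijective.
\end{mainthm}

To our knowledge, these theorems are new even for ordinary Hopf algebras.

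The proof of Theorem~\ref{A} uses a derived form \eqref{radford} of Radford's formula for $S^4$. Obtaining that formula from adjunctions is a known idea; see \cite{SS} and the references there. Deducing surjectivity of $S$ by exhibiting comodules as quotients of duals is also the strategy of \cite{BIR}. Our main new tool is the notion of a socle class (Definition~\ref{socleclass}), which takes the place of the uniqueness of integrals and of the distinguished grouplike element.

\section{Left rigid categories}

In Sections 2--4, $\C$ is an essentially small $K$-linear abelian category whose objects have finite length and whose Hom spaces are finite-dimensional. We assume that $\C$ is monoidal, that $\ot$ is bilinear and exact in each variable, that the unit $\one$ is simple, and that every object $X$ has a left dual $X^*$, with
\[
\ev_X:X^*\ot X\to\one,\qquad \coev_X:\one\to X\ot X^*.
\]
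We suppress associativity constraints. An object is \emph{a dual} if it is isomorphic to some $X^*$. Thus $\C$ is \emph{rigid}, meaning that it also has right duals, exactly when every object is a dual. If $X\ne0$, then $\ev_X$ and $\coev_X$ are nonzero, so $\ev_X$ is epic and $\coev_X$ is monic.

The ind-completion $\Ind\C$ is equivalent to the category of all comodules over a coalgebra \cite{T77}. All Ext spaces are taken there. We write $E(X)$ for the injective hull of $X$, and $E=E(\one)$. We use the following standard facts about comodules \cite[Chapters 2 and 3]{DNR}.
\begin{itemize}
\item Every object is the union of its subobjects of finite length, and has essential socle. Its \emph{composition factors} are those of these subobjects.
\item Direct sums of injectives are injective. Every injective is a direct sum of objects $E(L)$ with $L$ simple.
\item An object $Q$ is injective if $\Hom(-,Q)$ is exact on $\C$ (Baer's criterion).
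\end{itemize}
We also use repeatedly the following observation.
\begin{itemize}
\item[(I)] An endomorphism of an injective object that is invertible on the socle is invertible.
\end{itemize}
Indeed, it is monic, and its image is a direct summand containing the socle.

For $X\in\C$, the functors $X\ot-$ and $-\ot X$ extend to exact functors on $\Ind\C$. The functor $-\ot X^*$ is right adjoint to $-\ot X$, and $X\ot-$ is right adjoint to $X^*\ot-$. Consequently
\begin{equation}\label{inj}
J\ot X^*\ \text{ and }\ X\ot J\ \text{ are injective whenever $J$ is injective.}
\end{equation}
Applying the adjunctions to an injective resolution of $B$ gives, for $A,B\in\Ind\C$ and $d\ge0$, isomorphisms natural in $A$, $B$ and $X$:
\begin{equation}\label{adj}
\Ext^d(A\ot X,B)\cong\Ext^d(A,B\ot X^*),\qquad
\Ext^d(X^*\ot A,B)\cong\Ext^d(A,X\ot B).
\end{equation}

The next lemma is standard (compare \cite[\S4.2]{EGNO}). We prove it to make clear that right duals are not used.

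\begin{lemma}\label{duals}
The contravariant functor $X\mapsto X^*$ is fully faithful and exact. An extension of two duals is a dual.
\end{lemma}

\begin{proof}
The map $f\mapsto f^*$ is the composite of the bijections
\[
\Hom(X,Y)\cong\Hom(Y^*\ot X,\one)\cong\Hom(Y^*,X^*).
\]
Let $0\to X\to Y\to Z\to0$ be exact. The formula $\Hom(A,X^*)\cong\Hom(A\ot X,\one)$ shows that $0\to Z^*\to Y^*\to X^*$ is exact. The formula $\Hom(X^*,B)\cong\Hom(\one,X\ot B)$ shows that $Z^*\to Y^*\to X^*\to0$ is exact. It follows that the kernel of a morphism between duals is a dual.

Now let $0\to X^*\to N\to Y^*\to0$ be exact. By \eqref{adj},
\[
\Ext^1(Y^*,X^*)\cong\Ext^1(Y^*\ot X,\one)\cong\Ext^1(X,Y),
\]
naturally in $X$. Let $0\to Y\to M\xrightarrow{p}X\to0$ represent the class corresponding to $N$. Its pullback along $p$ splits. By naturality, the pushout of $N$ along the monomorphism $p^*:X^*\to M^*$ splits. So $N$ embeds in $M^*\oplus Y^*$ with cokernel $\operatorname{coker}p^*\cong Y^*$. Thus $N$ is the kernel of a morphism between duals.
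\end{proof}

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is rigid.
\item[(ii)] For each simple $Z$ there is $W\in\C$ with $\Hom(\one,W\ot Z)\ne0$.
\item[(iii)] Every simple object embeds in a dual.
\item[(iv)] Every composition factor of $E$ is a dual.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Hom(\one,W\ot Z)\cong\Hom(W^*,Z)$, condition (ii) says that every simple object is a quotient of a dual. So (i) implies the other three conditions.

Assume (iv), and let $Z$ be simple. Extend $\one\subseteq E$ along $\coev_Z$ to a nonzero map $Z\ot Z^*\to E$. Its image is a dual $V^*$, by (iv) and Lemma~\ref{duals}. By \eqref{adj} we obtain a nonzero map $Z\to V^*\ot Z^{**}\cong(Z^*\ot V)^*$. This proves (iii).

Finally, assume (ii) or (iii), and let $X$ be simple. We claim that $X^*$ is simple.

Under (ii), choose a simple subobject $A\subseteq X^*$ and an epimorphism $W^*\to A$. The composite $W^*\to X^*$ is $f^*$ for a nonzero, hence monic, $f:X\to W$. So $f^*$ is epic and $A=X^*$.

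Under (iii), choose a simple quotient $B$ of $X^*$ and an embedding $B\to W^*$. The composite $X^*\to W^*$ is $f^*$ for a nonzero, hence epic, $f:W\to X$. So $f^*$ is monic and $X^*\cong B$.

By the claim and exactness, all composition factors of a dual are duals. Under either hypothesis, therefore, all simple objects are duals. Lemma~\ref{duals} and induction on length give (i).
\end{proof}

\section{Higher integrals imply rigidity}

Let $\Inj$ be the full subcategory of injective objects of $\Ind\C$.

\begin{definition}\label{socleclass}
Let $\Theta$ be a contravariant functor from $\Inj$ to vector spaces, and let $L$ be simple. A \emph{socle class of type $L$} of $\Theta$ is a nonzero $\xi\in\Theta(E(L))$ such that $\Theta(f)\xi=0$ for every morphism $f:J\to E(L)$ in $\Inj$ that vanishes on $\soc J$.
\end{definition}

A morphism $f:J\to E(L)$ vanishes on $\soc J$ if and only if $fb=0$ for all $b:L\to J$. A natural transformation whose components are injective maps takes socle classes to socle classes.

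\begin{lemma}\label{transport}
If $\Theta$ has a socle class of type $L$, then the functor $J\mapsto\Theta(J\ot L^{**})$ has a socle class of type $\one$.
\end{lemma}

\begin{proof}
Let $\xi$ be the given class. Put $R(J)=J\ot L^{**}$, which is injective for $J\in\Inj$ by \eqref{inj}. Restriction along $\coev_L$ defines a map
\[
r_J:\Hom(L,R(J))\cong\Hom(L\ot L^*,J)\longrightarrow\Hom(\one,J).
\]
It is natural in $J$, and it is surjective because $J$ is injective. In particular $r_E\ne0$.

Let $\mathcal A\subseteq\Hom(L,R(E))$ be the set of all composites $R(f)b$, where $J\in\Inj$, $b:L\to R(J)$, and $f:J\to E$ vanishes on $\soc J$. Taking direct sums of the objects $J$ shows that $\mathcal A$ is closed under addition. So $\mathcal A$ is a right subspace over the division ring $\End(L)$. It is a proper subspace, because $r_E(R(f)b)=f\circ r_J(b)=0$.

Extend a basis of $\mathcal A$ to an $\End(L)$-basis of $\Hom(L,R(E))$, and pick a basis element $a_0\notin\mathcal A$. The basis identifies the $L$-isotypic part of $\soc R(E)$ with a direct sum of copies of $L$. Project $\soc R(E)$ onto the copy indexed by $a_0$, and extend this projection to
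\[
p:R(E)\to E(L).
\]
Then $pa=0$ for all $a\in\mathcal A$, and $pa_0$ is the inclusion $L\subseteq E(L)$. Extend $a_0$ to $s:E(L)\to R(E)$. By (I), $ps$ is invertible. Hence $\theta=\Theta(p)\xi$ is nonzero.

Suppose that $f:J\to E$ vanishes on $\soc J$. Then $pR(f)b=0$ for every $b:L\to R(J)$, so $pR(f)$ vanishes on $\soc R(J)$. Therefore $\Theta(R(f))\theta=\Theta(pR(f))\xi=0$.
\end{proof}

\begin{lemma}\label{detect}
Let $\Theta$ be a contravariant functor from $\Inj$ to vector spaces, and let $Z\in\C$. If $J\mapsto\Theta(J\ot Z^*)$ has a socle class of type $\one$, then $\Hom(\one,W\ot Z)\ne0$ for some simple $W$.
\end{lemma}

\begin{proof}
Suppose not. Consider all pairs $(W,a)$, where $W$ runs through representatives of the simple objects and $a\in\Hom(W\ot Z,E)$. Extend each $a$ to $E(W\ot Z)$. Together these extensions define a morphism in $\Inj$,
\[
g:J=\bigoplus_{(W,a)}E(W\ot Z)\longrightarrow E.
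\]
By assumption $\soc J$ contains no copy of $\one$, so $g$ vanishes on $\soc J$. Hence $\Theta(g\ot Z^*)$ kills the socle class.

By construction, every map $W\ot Z\to E$ with $W$ simple factors through $g$. By adjunction, every map $W\to E\ot Z^*$ factors through $g\ot Z^*$. Thus the inclusion of $\soc(E\ot Z^*)$ lifts along $g\ot Z^*$. Since $J\ot Z^*$ is injective, this lift extends to $s:E\ot Z^*\to J\ot Z^*$. The endomorphism $(g\ot Z^*)s$ of the injective object $E\ot Z^*$ is the identity on the socle, so it is invertible by (I). Therefore the linear map $\Theta(g\ot Z^*)$ is injective, a contradiction.
\end{proof}

Fix $d\ge0$ and put $\Omega=\Ext^d(-,\one)$, regarded as a functor on $\Inj$. It is $K$-linear and takes direct sums to products.

\begin{proposition}\label{key}
If $\Omega$ has a socle class, then $\C$ is rigid.
\end{proposition}

\begin{proof}
For $X\in\C$, the two isomorphisms \eqref{adj} give
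\begin{equation}\label{radford}
\Omega(J\ot X^*)\cong\Ext^d(J,X^{**})\cong\Omega(X^{***}\ot J),
\end{equation}
naturally in $J$. Let $L$ be the type of the socle class, and put $Y=L^{****}$. By Lemma~\ref{transport} and \eqref{radford} with $X=L^*$, the functor $J\mapsto\Omega(Y\ot J)$ has a socle class of type $\one$.

Let $Z$ be any simple object. Let $N$ be the kernel of the epimorphism $\ev:Z^{***}\ot Z^{**}\to\one$. For $J\in\Inj$, the exact sequence
\[
0\to N\ot Y\ot J\to Z^{***}\ot Z^{**}\ot Y\ot J\to Y\ot J\to0
\]
is natural in $J$. It splits, because its first term is injective by \eqref{inj}. We obtain injective maps, natural in $J$,
\[
\Omega(Y\ot J)\hookrightarrow\Omega(Z^{***}\ot Z^{**}\ot Y\ot J)\cong\Omega(Z^{**}\ot Y\ot J\ot Z^*).
\]
The isomorphism is \eqref{radford} for $X=Z$, applied to the injective object $Z^{**}\ot Y\ot J$.

Define $\Theta(J')=\Omega(Z^{**}\ot Y\ot J')$ for $J'\in\Inj$. We have shown that $J\mapsto\Theta(J\ot Z^*)$ has a socle class of type $\one$. By Lemma~\ref{detect}, $\Hom(\one,W\ot Z)\neq0$ for some $W$. So condition (ii) of Proposition~\ref{criterion} holds.
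\end{proof}

\begin{theorem}\label{catA}
Let $G$ be an injective cogenerator of $\Ind\C$, and let $d\geq0$. Suppose that either
\begin{enumerate}
\item[(a)] $0<\dim_K\Ext^d(G,\one)<2^{\aleph_0}$, or
\item[(b)] $\Ext^d(G,\one)$ has a simple $\End(G)$-submodule.
\end{enumerate}
Then $\C$ is rigid.
\end{theorem}

\begin{proof}
Suppose that $\C$ is not rigid. Then $\Omega$ has no socle class. Injectives are direct sums of indecomposables, and $\Omega$ takes sums to products. So we have the following statement.
\begin{itemize}
\item[$(\dagger)$] If $I$ is an indecomposable injective and $0\ne\xi\in\Omega(I)$, then there are an indecomposable injective $I'$ and a map $f:I'\to I$, vanishing on $\soc I'$, with $\Omega(f)\xi\ne0$.
\end{itemize}
Write $G$ as a direct sum of indecomposable injectives. Every isomorphism type occurs, since $G$ is a cogenerator.

Assume (a). Since $\Omega(G)\ne0$, there is a nonzero $\xi\in\Omega(I_0)$ for some indecomposable injective $I_0$. By $(\dagger)$ there is a sequence of indecomposable injectives
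\[
\cdots\xrightarrow{f_3}I_2\xrightarrow{f_2}I_1\xrightarrow{f_1}I_0
\]
in which each $f_n$ vanishes on the socle and $\Omega(g_n)\xi\ne0$, where $g_n=f_1\cdots f_n$ and $g_0=\id$. We show that $K^{\mathbb N}$ embeds linearly in $\Omega(G)$. This contradicts (a), since $\dim_KK^{\mathbb N}\ge2^{\aleph_0}$ by the Erd\H{o}s--Kaplansky theorem.

If the $I_n$ have infinitely many isomorphism types, then $\Omega(G)$ is a product with infinitely many nonzero factors, and we are done. Otherwise, after passing to a subsequence and composing maps, we may assume that $I_n=I$ for all $n$. Each $f_n$ maps $\soc_{k+1}I$ into $\soc_kI$, so $g_n$ vanishes on $\soc_nI$. Since $I=\bigcup_n\soc_nI$, the sum
\[
g_\lambda=\sum_{n\ge0}\lambda_ng_n
\]
is a well-defined endomorphism of $I$ for every $\lambda\in K^{\mathbb N}$. If $\lambda\ne0$ and $\lambda_m$ is its first nonzero entry, then
\[
g_\lambda=g_mu,\qquad u=\lambda_m\id+\sum_{n>m}\lambda_nf_{m+1}\cdots f_n.
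\]
By (I), $u$ is invertible. Hence $\Omega(g_\lambda)\xi=\Omega(u)\Omega(g_m)\xi\ne0$. So the linear map $\lambda\mapsto\Omega(g_\lambda)\xi$ embeds $K^{\mathbb N}$ in $\Omega(I)$, which is a direct summand of $\Omega(G)$.

Assume (b), and let $v\ne0$ lie in a simple submodule of $\Omega(G)$. Choose an indecomposable summand $i:I\to G$ with $\xi=\Omega(i)v\ne0$. Choose $f:I'\to I$ as in $(\dagger)$, and a split epimorphism $\pi:G\to I'$. Then $r=if\pi$ vanishes on $\soc G$, and $\Omega(r)v\ne0$. By simplicity there is $s\in\End(G)$ with $\Omega(s)\Omega(r)v=v$. Thus $\Omega(\id-rs)v=0$. But $\id-rs$ is the identity on $\soc G$, so it is invertible by (I). This is a contradiction.
\end{proof}

\begin{remark}[Degree zero]\label{degree0}
We recover the implication ``left rigid $\Rightarrow$ rigid'' of \cite[Theorem~5.2]{SS}. Suppose that $\C$ has a nonzero injective object $Q$. By Baer's criterion, $Q\in\Inj$. The injective object $Q^*\ot Q$ maps onto $\one$, so there is a nonzero $\xi:I\to\one$ with $I$ an indecomposable injective of finite length.

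By \eqref{inj}, the functor $X\mapsto X^*\ot I$ takes short exact sequences to split ones. Hence $\Hom(I,X)\cong\Hom(X^*\ot I,\one)$ is exact in $X\in\C$. So $I$ is an indecomposable projective of $\C$, and $\ker\xi$ is its unique maximal subobject. If $f:J\to I$ satisfies $\xi f\neq0$, then $f$ maps some subobject of finite length onto $I$. Thus $f$ splits and does not vanish on $\soc J$. So $\xi$ is a socle class for $d=0$, and $\C$ is rigid.

If $\C$ has a nonzero projective object, apply this argument to $\C^{\mathrm{op}}$ with the reversed tensor product.
\end{remark}

\section{The injective hull of the unit}

A \emph{dimension function} on $\C$ is an integer-valued function $\delta$ on objects that is additive on short exact sequences, is positive on nonzero objects, and satisfies $\delta(X^{**})=\delta(X)$.

\begin{theorem}\label{catB}
Let $\delta$ be a dimension function on $\C$. Suppose that, for each $n$, only finitely many isomorphism classes of simple objects occur as composition factors of finite length subobjects $M\subseteq E$ with $\delta(M)\le n$. Then $\C$ is rigid.
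\end{theorem}

\begin{proof}
Put $F(X)=X^{**}$. This functor is exact and fully faithful, it does not decrease length, and $F\one\cong\one$. We do not know in advance that it preserves simple objects.

Call a simple object $P$ \emph{periodic} if $F^mP\cong P$ for some $m\ge1$. In that case all $F^iP$ have length one and are periodic. So $F$ permutes the isomorphism classes of periodic simple objects, and these objects are duals. By Proposition~\ref{criterion}(iv), it suffices to prove that every composition factor of $E$ is periodic. Suppose that this fails.

Call a pair $N\subset M$ in $\C$ \emph{critical} if $M$ embeds in $E$, all composition factors of $N$ are periodic, and the quotient $M/N$ is simple and not periodic. We use the following observation.
\begin{itemize}
\item[$(\ddagger)$] Let $N'\subseteq M'\subseteq E$, with $M'$ of finite length. Suppose that $N'$ has only periodic composition factors and that $M'/N'$ has a nonperiodic one. Then some composition factor of $M'/N'$ is the quotient of a critical pair.
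\end{itemize}
To see this, follow a composition series from $N'$ up to $M'$ and stop at the first nonperiodic factor.

By $(\ddagger)$ with $N'=0$, critical pairs exist. Choose one, $N\subset M$, for which $L=M/N$ has the least possible value of $\delta$. We claim that $FN\subset FM$ is critical.

Since $\soc M\cong\one$ is periodic and $L$ is not, $N$ is nonzero and is not a direct summand of $M$. All composition factors of $FN$ are periodic. So every simple subobject of $FN$ is the image of a map $FP\to FN$ with $P$ simple. By full faithfulness, this map comes from a nonzero map $P\to N$. Hence
\[
\soc FN=F(\soc N)\cong\one.
\]
Extend an embedding $\soc FN\to E$ to a map $\phi:FM\to E$. Then $\phi$ is monic on $FN$, and $Q=\phi(FM)/\phi(FN)$ is a quotient of $FL$.

If $Q=0$, then $FN\subset FM$ has a retraction. By full faithfulness so does $N\subset M$, which is false. Thus $Q$ has a simple quotient. This quotient is not periodic, because $\Hom(FL,FP)\cong\Hom(L,P)=0$ for every periodic $P$. By $(\ddagger)$, some composition factor $L'$ of $Q$ is the quotient of a critical pair. Minimality gives
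\[
\delta(L)\le\delta(L')\le\delta(Q)\le\delta(FL)=\delta(L).
\]
Therefore $FL\to Q$ is an isomorphism and $Q\cong L'$. So $FL$ is simple and not periodic, and $\phi$ is monic. This proves the claim.

Since $\delta(FL)=\delta(L)$, the new critical pair is again minimal, and we may iterate. For every $m\ge0$, the object $F^mM$ embeds in $E$, satisfies $\delta(F^mM)=\delta(M)$, and has the simple quotient $F^mL$. By hypothesis, $F^aL\cong F^bL$ for some $a<b$. Full faithfulness gives $L\cong F^{b-a}L$, contradicting the fact that $L$ is not periodic.
\end{proof}

\section{Proofs of Theorems A and B}

Let $H$ be a dual quasi-Hopf algebra with reassociator $\varphi$ and antipode $(S,\alpha,\beta)$. It is standard that the category $\C_H$ of finite-dimensional $H$-comodules satisfies the assumptions of Section~2; see \cite{M,BC}. The tensor product has coaction $v\ot w\mapsto v_0\ot w_0\ot v_1w_1$, and the associativity constraint is given by $\varphi$. The left dual $V^*$ is the space $V^\vee$, with
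\[
f_0(v)f_1=f(v_0)S(v_1),\qquad \ev(f\ot v)=f(v_0)\alpha(v_1),\qquad
\coev(1)=\sum_i\beta((e_i)_1)(e_i)_0\ot e^i,
\]
where $(e_i)$ and $(e^i)$ are dual bases. The category $\Ind\C_H$ is the category of all comodules.

We include a proof of the following well-known fact.

\begin{lemma}\label{dictionary}
The antipode $S$ is bijective if and only if $\C_H$ is rigid.
\end{lemma}

\begin{proof}
Linear duality is an anti-equivalence from finite-dimensional $H$-comodules to finite-dimensional $H^{\mathrm{cop}}$-comodules. The functor $V\mapsto V^*$ is this anti-equivalence followed by the corestriction functor $S_*$ along the coalgebra map $S:H^{\mathrm{cop}}\to H$. By Lemma~\ref{duals}, $\C_H$ is rigid if and only if $S_*$ is an equivalence. This is the case when $S$ is bijective.

Conversely, suppose that $S_*$ is an equivalence. Every finite-dimensional subcomodule $V\subseteq H$ then satisfies $\Delta(V)\subseteq V\ot S(H)$. Applying $\varepsilon\ot\id$ gives $V\subseteq S(H)$. So $S$ is surjective.

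Let $B\subseteq H^{\mathrm{cop}}$ be a finite-dimensional subcoalgebra, and let $A$ be the image of the algebra map $H^\vee\to B^\vee$ dual to $S|_B$. The left regular module $B^\vee$ is a right $B$-comodule, and $A$ is an $H$-subcomodule of $S_*(B^\vee)$. The equivalence $S_*$ is bijective on subobjects and does not change underlying spaces. So $A$ is a $B$-subcomodule, that is, a left ideal of $B^\vee$. Since $1\in A$, we have $A=B^\vee$, and $S|_B$ is injective. As $B$ was arbitrary, $S$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The comodule $H$ is an injective cogenerator. Its endomorphisms are the maps $h\mapsto f(h_1)h_2$ with $f\in H^\vee$. Apply Theorem~\ref{catA} with $G=H$, and then Lemma~\ref{dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The equivalence follows from Proposition~\ref{criterion} and Lemma~\ref{dictionary}. Condition $(\ast)$ is sufficient by Theorem~\ref{catB} with $\delta=\dim_K$. It remains to check $(\ast)$ in cases (a) and (b). Fix $n$, and let $0\ne M\subseteq E$ have dimension at most $n$.

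In case (a), $M$ lies in the fixed finite-dimensional comodule $\soc_nE$, so $(\ast)$ holds.

In case (b), put $\Sigma_1=\{K\}$. Let $\Sigma_{k+1}$ consist of $\Sigma_k$ and the simple comodules $L$ of dimension at most $n$ such that $\Ext^1(L,V)\ne0$ for some $V\in\Sigma_k$. Each $\Sigma_k$ is finite up to isomorphism. Take a composition series $K=M_1\subset\dots\subset M_\ell=M$. No inclusion $M_k\subset M_{k+1}$ splits, since $\soc M=K$. Hence $\Ext^1(M_{k+1}/M_k,V)\neq0$ for some composition factor $V$ of $M_k$. By induction, the composition factors of $M_k$ lie in $\Sigma_k$. So those of $M$ lie in $\Sigma_n$, and $(\ast)$ holds.
\end{proof}

\begin{example}
We check that the hypotheses are strictly weaker than the co-Frobenius condition. Let $D$ be the divided power Hopf algebra in one variable, so that $D^\vee=K[[t]]$. The trivial $D$-comodule has the injective resolution $D\xrightarrow{t}D$. Let $H'$ be any dual quasi-Hopf algebra, and let $I^\bullet$ be an injective resolution of its trivial comodule. Tensoring the two resolutions shows that $\Int^\bullet(H'\ot D)$ is the cohomology of the total complex of
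\[
\Hom(H',I^\bullet)[[t]]\xrightarrow{\ t\ }\Hom(H',I^\bullet)[[t]].
\]
Thus $\Int^0(H'\ot D)=0$ and $\Int^{i+1}(H'\ot D)\cong\Int^i(H')$.

Now take $H'$ co-Frobenius and $d\ge1$. Then $H=H'\ot D^{\ot d}$ has no nonzero ordinary integral, but $\dim\Int^d(H)=1$. Its comodule $E$ is infinite-dimensional and artinian, since $E^\vee$ is free of finite rank over $K[[t_1,\dots,t_d]]$. If $H'$ is the group algebra of a nonabelian free group, then $H$ also has infinite uniform dimension on both sides. So our hypotheses do not imply that of \cite{Sc} either.
\end{example}

\section{Proof of Theorem C}

Let $B$ be a Hopf algebra over $K$ whose antipode is not bijective \cite{T71}. We enlarge its comodule category so that the unit has injective dimension one. The construction is modelled on the cofree Hopf algebra on the algebra $B$.

\subsection*{Step 1: a category with left duals}
Let $\mathcal M$ be the category of pairs $(V,a)$, where $V$ is a finite-dimensional vector space and $a:V\to V\ot B$, $v\mapsto v_0\ot v_1$, is an \emph{arbitrary} linear map. Morphisms are the linear maps compatible with the structure maps. The usual formula $v\ot w\mapsto v_0\ot w_0\ot v_1w_1$ makes $\mathcal M$ an abelian monoidal category with an exact faithful monoidal functor to vector spaces.

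In a basis, write $a(e_j)=\sum_ie_i\ot a_{ij}$. Any left dual of $(V,a)$ can be identified with $V^\vee$, with the standard evaluation and coevaluation and some structure map $e^j\mapsto\sum_le^l\ot b_{jl}$. Evaluation and coevaluation are morphisms exactly when $ba=1$ and $ab=1$ as matrices over $B$. So $(V,a)$ has a left dual if and only if the endomorphism
\[
V\ot B\to V\ot B,\qquad v\ot x\mapsto v_0\ot v_1x,
\]
is bijective. This endomorphism is natural in $(V,a)$. By the five lemma, the full subcategory $\mathcal M_1$ of objects having a left dual is closed under kernels, cokernels and extensions. It also contains the unit and is closed under tensor products.

The duality functor from $\mathcal M_1$ to $\mathcal M$ is exact and reverses tensor products. By induction, the full subcategories
\[
\mathcal M_{n+1}=\{X\in\mathcal M_1: X^*\in\mathcal M_n\}
\]
have the same closure properties, and so does $\mathcal W=\bigcap_n\mathcal M_n$. Every object of $\mathcal W$ has a left dual in $\mathcal W$.

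We now use the reconstruction theorem \cite{U,Sch}: an essentially small $K$-linear abelian monoidal category with left duals, equipped with an exact faithful linear monoidal functor to finite-dimensional vector spaces, is monoidally equivalent to the category of finite-dimensional comodules over a Hopf algebra, whose antipode need not be bijective. Thus $\mathcal W\simeq\C_{A}$ for a Hopf algebra $A$.

\subsection*{Step 2: the antipode of $A$ is not bijective}
The category $\C_B$ is a full monoidal subcategory of $\mathcal W$. Suppose that $\mathcal W$ is rigid, and let $(V,a)\in\C_B$. Then $(V,a)\cong(U,c)^*$ for some $(U,c)\in\mathcal W$. In dual bases, $c$ is the inverse of the transposed matrix $b=a^t$.

The comodule axioms for $a$ say that $\Delta(b)=(1\ot b)(b\ot1)$ and $\varepsilon(b)=1$, with $\Delta$ and $\varepsilon$ applied entrywise. Taking inverses gives $\Delta(c)=(c\ot1)(1\ot c)$ and $\varepsilon(c)=1$. So $(U,c)$ is a $B$-comodule. Hence $\C_B$ is rigid, contradicting Lemma~\ref{dictionary} and the choice of $B$. Therefore $\mathcal W$ is not rigid, and $S_A$ is not bijective.

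\subsection*{Step 3: the trivial $A$-comodule has injective dimension one}
Let $(V,a)\in\mathcal W$. After a choice of linear splitting, an extension of $(V,a)$ by $K$ in $\mathcal M$ has the form $Ke\oplus V$, with
\[
e\mapsto e\ot1,\qquad v\mapsto a(v)+e\ot\gamma(v),
\]
for an arbitrary linear map $\gamma:V\to B$. All these extensions lie in $\mathcal W$. Taking $V=K$ and $\gamma\ne0$ shows that $\Ext^1(K,K)\ne0$. Since linear maps extend from subspaces, the restriction $\Ext^1(X',K)\to\Ext^1(X,K)$ is surjective whenever $X\subseteq X'$ in $\mathcal W$.

Let $E$ be the injective hull of the trivial $A$-comodule, and put $Q=E/K$. There is a natural exact sequence
\[
\Hom(X,E)\to\Hom(X,Q)\to\Ext^1(X,K)\to0.
\]
Restriction from $X'$ to $X$ is surjective on the first and third terms, hence on the second. By Baer's criterion, $Q$ is injective. So $E\to Q$ is an injective resolution of $K$.

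\subsection*{Step 4: arbitrary degree}
Put $H=A^{\ot d}$. Its antipode $S_A^{\ot d}$ is not bijective. External tensor products of injective comodules are injective, being summands of cofree comodules. So the $d$-th external tensor power of $E\to Q$ is an injective resolution of the trivial $H$-comodule, of length $d$. In particular $\Ext^{d+1}(-,K)=0$ on $H$-comodules.

The coinvariants of this resolution form the $d$-th tensor power of the complex $\Hom(K,E)\to\Hom(K,Q)$. By the K\"unneth formula and Step~3, $\Ext^d(K,K)\ne0$ over $H$. The exact sequence
\[
\Ext^d(H,K)\to\Ext^d(K,K)\to\Ext^{d+1}(H/K,K)=0
\]
now gives $\Int^d(H)\ne0$. This proves Theorem~\ref{Cthm}.\qed

\end{document}
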